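\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Long improving paths in spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The FLIP algorithm searches for a local maximum of a quadratic spin Hamiltonian, or equivalently for a locally maximal cut, by making improving single-spin flips. In 2017, Angel, Bubeck, Peres and Wei proved that on the complete graph with independent bounded weights of bounded density, every execution of FLIP has polynomial length. They conjectured that every execution has quasi-linear length. In this paper we disprove the conjecture. For i.i.d.\ symmetric subgaussian couplings with a bounded density, we show that any given configuration of $N$ spins is, with high probability, the start of an improving path of length at least $N^{2-o(1)}$. This applies to uniform weights and to the Sherrington--Kirkpatrick model. For $\pm1$ couplings and even $N$, the same method shows that the longest improving path has length $N^{3/2+o(1)}$.
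\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Sherrington--Kirkpatrick (SK) model \cite{SK75} assigns to a configuration $\sigma\in\{-1,+1\}^N$ the value
\[
H(\sigma)=-\frac12\sum_{1\le i<j\le N}g_{ij}\sigma_i\sigma_j,
\]
where the couplings $g_{ij}=g_{ji}$ are random. Up to an additive constant, $H(\sigma)$ is the weight of the cut defined by $\sigma$ in the complete graph with edge weights $g_{ij}$. The simplest way to reach a local maximum of $H$ is to flip one spin at a time so that $H$ increases at every step. This procedure is called FLIP in computer science and zero-temperature single-spin dynamics in physics. Its running time depends on the rule that selects the next spin, and the worst running time over all rules is the length of the longest improving path.

For worst-case weights, FLIP can need exponentially many steps \cite{SY91}. Smoothed analysis assumes instead that the weights are independent, lie in $[-1,1]$, and have densities bounded by $\phi$. On arbitrary graphs, Etscheid and R\"oglin \cite{ER17} showed that with high probability all improving paths then have length at most $\phi N^{O(\log N)}$, and Chen et al.\ \cite{CGVYZ20} improved this to $\phi N^{O(\sqrt{\log N})}$. On the complete graph, Angel, Bubeck, Peres and Wei \cite{ABPW17} obtained the polynomial bound $O(\phi^5N^{15+\eta})$ for every $\eta>0$. They also made the following conjecture \cite[Section 1]{ABPW17}:
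\begin{quote}
\emph{On the complete graph, with high probability, every implementation of FLIP stops within $N(\phi\log N)^c$ steps, where $c$ is a universal constant.}
\end{quote}
Motivated by this conjecture, Bibak, Carlson and Chandrasekaran \cite{BCC21} reduced the upper bound to $O(\phi N^{7.83})$.

Much less is known about lower bounds. Michel and Scott \cite{MS24} constructed graphs with superpolynomial smoothed running time when three spins may be flipped at once. For single flips on the complete graph with a fixed weight distribution, we know of no earlier lower bound of the form $N^{1+c}$. There is, however, numerical evidence against the conjecture in the physics literature. It concerns the \emph{reluctant} rule, which always makes the smallest available improvement \cite{BCDG03,EBKZ24}. For this rule, Liu and Kunisky \cite{LK25} estimate a running time exponent close to $2.1$ for Gaussian and uniform couplings, and a markedly smaller one for $\pm1$ couplings. The obstacle to a proof is that a path of length $N^{1+c}$ flips the same spins many times. It therefore cannot be built by exposing a fresh row of couplings at each step.

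In this paper, we disprove the conjecture by showing that improving paths of length
\[
N^2\exp\bigl(-K(\log\log N)^2\bigr)
\]
start from almost every configuration. Our starting point is an idea from the work of Chen, Sen and Wu \cite{CSW24} on pseudolikelihood estimation. The symmetry of the coupling matrix makes the local fields dependent. They restore independence by conditioning on everything outside an off-diagonal block, a device they credit to Vershynin \cite{Ver14}, and then use small ball estimates to show that the fields are spread out. We apply this idea to several blocks, and in windows of width down to $N^{-1/2+o(1)}$. As in \cite[Lemma 2.1]{CSW24}, we also obtain exact cancellations from cavity fields, in which a single coupling is deleted. What we add is a comparison between scales for the length of the longest path, viewed as a function of its starting point. This comparison allows us to avoid constructing the path.

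\subsection{Notation}
We write $[N]=\{1,\dots,N\}$ and $\lambda=\log N$, and we take $N$ large throughout. Positive constants $c$ and $C$ may change from line to line and depend only on the law of the couplings. The symbol $\eps_N$ denotes any nonnegative quantity bounded by $Ce^{-c\lambda^2}$. An event is \emph{overwhelming} if its probability is at least $1-\eps_N$. Since $N^C\eps_N$ is again of the form $\eps_N$, we may intersect polynomially many overwhelming events. We may also restrict the expectation of a polynomially bounded random variable to an overwhelming event, at an additive cost $\eps_N$.

Let $\sigma^i$ be the configuration $\sigma$ with spin $i$ flipped, and set $\nabla_if(\sigma)=f(\sigma^i)-f(\sigma)$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-\mathrm{i}\xi x}\,dx$.

\subsection{Basic Setting of FLIP}
Put $g_{ii}=0$. The \emph{gain} of spin $i$ is its local field multiplied by $\sigma_i$,
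\[
\gamma_i(\sigma):=\nabla_iH(\sigma)=\sigma_i\sum_{j=1}^Ng_{ij}\sigma_j .
\]
Note that $\gamma_i(\sigma^i)=-\gamma_i(\sigma)$. An \emph{improving path} is a sequence of flips with positive gains. Let $\ell(\sigma)$ be the largest number of steps in an improving path that starts at $\sigma$. For an integer $1\le h\le N^2$, to be chosen at the end, define
\[
\psi(\sigma):=\max\{h-\ell(\sigma),0\}.
\]
If $\gamma_i(\sigma)>0$, then $\ell(\sigma)\ge\ell(\sigma^i)+1$. Hence, provided that no gain is zero,
\begin{equation}\label{eq:mono}
\nabla_i\psi=\sgn(\gamma_i)\,|\nabla_i\psi|,\qquad\text{and}\qquad \nabla_i\psi\ge1\ \text{ whenever $\gamma_i>0$ and $\psi>0$.}
\end{equation}

We evaluate $\psi$ at a random configuration. Fix a partition $[N]=A_1\cup A_2\cup B\cup F$ with
\[
|A_1|=|A_2|=|B|=k:=\lfloor N/\lambda^4\rfloor,\qquad\text{and set}\qquad \nu:=k/\sqrt N.
\]
For $i\notin F$, let
\[
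b_i:=\sum_{j\in F}g_{ij},\qquad r_i(\sigma):=\sum_{j\notin F}g_{ij}\sigma_j,
\]
and put $B_+:=\{v\in B:b_v\ge\sqrt N\}$. For $p\in[1/2,3/4]$, let $\bP_p$ be the following law of $(g,\sigma)$. The couplings have their original law. Given the couplings, the spins are independent, with $\sigma_j=1$ for $j\in F$, with $\sigma_v=-1$ with probability $p$ for $v\in B_+$, and with all other spins uniform. Under this law,
\begin{equation}\label{eq:split}
\gamma_i=\sigma_i(b_i+r_i)\qquad\text{for } i\notin F.
\end{equation}
Our three main quantities are
\[
\Phi(p):=\E_p\psi,\qquad
Q(w):=\sum_{u\in A_1}\E_p\bigl[|\nabla_u\psi|\,\ind\{|\gamma_u|\le w\}\bigr],\qquad
s(w):=\frac{Q(w)}{\nu w^2}.
\]
We suppress the dependence of $Q$ and $s$ on $p$. About $\nu w$ spins of $A_1$ satisfy $|\gamma_u|\le w$. Thus $s(w)$ measures the change of $\psi$ per unit change of $H$ along flips of these spins, and we call it the \emph{slope} at scale $w$.

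\subsection{Main Results}
We work under the following assumption on the disorder.

\begin{ass}\label{ass}
The couplings $(g_{ij})_{i<j}$ are i.i.d.\ with a symmetric subgaussian law $\mu$ of variance one that does not depend on $N$. Moreover, one of the following holds:
\begin{enumerate}
\item[$(i)$] $\mu$ has a bounded density;
\item[$(ii)$] $\mu$ is uniform on $\{-1,+1\}$ and $N$ is even.
\end{enumerate}
\end{ass}

In case $(i)$, almost surely no gain is zero. In case $(ii)$, every gain is an odd integer. So \eqref{eq:mono} holds in both cases. The smallest scale that we use is
\[
\delta:=\lambda^3/\nu\ \text{ in case $(i)$},\qquad \delta:=\lambda^2\ \text{ in case $(ii)$}.
\]
The first two theorems show that a large slope at one scale forces a large slope at a much larger scale. Their constants are uniform in $h$, $p$, $w$ and $w'$.

\begin{thm}[Small scales]\label{thm:small}
Suppose that Assumption~\ref{ass} holds in case $(i)$. If $\delta\le w\le w'\le\min\{1,w\sqrt{\nu w}\}$, then
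\begin{equation}\label{eq:compare}
Q(w)\le C\lambda^3\Bigl(\frac{w}{w'}\Bigr)^2Q(\lambda^2w')+\eps_N .
\end{equation}
\end{thm}

\begin{thm}[Large scales]\label{thm:large}
Suppose that Assumption~\ref{ass} holds. If $\lambda^2\le w\le\nu/\lambda^6$ and $w'=\sqrt{\nu w}$, then \eqref{eq:compare} holds. Furthermore,
\begin{equation}\label{eq:deriv}
\Phi'(p)\ge c\lambda^{-3}\,k\sqrt{\nu w}\;s(w)-\eps_N .
\end{equation}
\end{thm}

Iterating these estimates yields our main result.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. There are constants $c,K>0$, depending only on $\mu$, such that for all large $N$ and every fixed $\sigma\in\{-1,+1\}^N$, the following holds with probability at least $1-e^{-c(\log N)^2}$. In case $(i)$,
\[
\ell(\sigma)\ge N^2e^{-K(\log\log N)^2}.
\]
In case $(ii)$,
\[
N^{3/2}e^{-K(\log\log N)^2}\le\ell(\sigma)\le\max_\tau\ell(\tau)\le2N^{3/2}.
\]
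\end{thm}

By Markov's inequality, with high probability these lower bounds hold simultaneously for all but a vanishing fraction of the configurations.

\begin{ex}
Let the edge weights of the complete graph be independent and uniform on $[-1,1]$, so that $\phi=1/2$. Multiplying the weights by $\sqrt3$ does not change the improving paths and puts us in case $(i)$. With high probability, some implementation of FLIP therefore makes at least $N^{2-o(1)}$ steps, and the conjecture of \cite{ABPW17} is false. Case $(i)$ also includes the Gaussian SK model.
\end{ex}

\begin{rem}
Theorem~\ref{thm:main} shows that the length of the longest improving path is not universal: its exponent is $3/2$ for $\pm1$ couplings and at least $2$ for couplings with a bounded density. This parallels the non-universality observed numerically for the reluctant rule in \cite{LK25}. Our proof does not identify a long path, so it gives no lower bound for that particular rule. We also do not prove a matching upper bound in case $(i)$.
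\end{rem}

\subsection{Proof Sketches}
Consider case $(i)$. The block $A_1\times F$ makes the gains in $A_1$ conditionally independent, so a small ball estimate produces about $\nu\delta=\lambda^3$ spins with gain in $(0,\delta]$. Where $\psi>0$, flipping any of them raises $\psi$ by at least one. Hence $s(\delta)$ is at least of order $\delta^{-1}\bP_p(\psi>0)$, where $\delta^{-1}=N^{1/2-o(1)}$. The task is to show that $\psi$ keeps this slope over an energy range of size $N^{3/2-o(1)}$.

For Theorem~\ref{thm:small}, monotonicity lets us write $Q(w)$ as a linear expression in $\psi$, with the odd test function $\sgn(x)\ind\{|x|\le w\}$ applied to the gains. The low frequency part of this function has size $(w/w')^2$ and gives the main term. The high frequency part gives the correlation of $\psi$ with a statistic of size about $\sqrt{\nu w}$. A few flips of spins in $A_2$ with gains at most $w'$ randomize this statistic through the block $A_1\times A_2$, while their effect on $\psi$ is controlled by $Q(w')$.

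For Theorem~\ref{thm:large}, we use that the increments of $\psi$ around a square of the hypercube sum to zero. We sum this identity over pairs $(u,v)$ in an off-diagonal block, with weights built from the two cavity fields. After averaging over $v$, the coefficient of $\nabla_u\psi$ has the sign of $\gamma_u$, up to a small error. After averaging over $u$, the coefficient of $\nabla_v\psi$ enjoys square-root cancellation. Taking $v\in A_2$ gives \eqref{eq:compare}, and taking $v\in B$ gives \eqref{eq:deriv}.

Only $O(\log\log N)$ comparisons are needed to cross all scales. They lead to $\Phi'\ge N^{2-o(1)}\Phi/h-\eps_N$. Since $\Phi\le h$, this forces $\Phi(1/2)$ to be very small for some $h=N^{2-o(1)}$.

\subsection{Structure of the paper}
Section~\ref{sec:small} collects the small ball estimates and proves Theorem~\ref{thm:small}. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

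\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

In this section and the next, $p$ is fixed and we write $\E$ for $\E_p$. We use three properties of $\bP_p$, all immediate from its definition.
\begin{itemize}
\item Given $\sigma$ and the couplings in $B\times F$, the other couplings are i.i.d.\ with law $\mu$.
\item Given the couplings, the law of $\sigma$ is invariant under flipping any spin of $A_1\cup A_2$.
\item The law of $(g,\sigma)$ is invariant under permutations of $A_1\cup A_2$. In particular, $A_1$ may be replaced by $A_2$ in the definition of $Q$.
\end{itemize}

\subsection{Auxiliary Lemmas}
In case $(i)$, let $q_m$ be the density of a sum of $m$ independent variables with law $\mu$. Since $q_1$ is bounded, the local limit theorem \cite[Chapter VII]{Pet75} states that $\sqrt m\,q_m(\sqrt m\,x)$ converges uniformly in $x$ to the standard normal density. Thus, for $N/2\le m\le N$,
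\begin{equation}\label{eq:llt}
q_m(x)\le\frac{C}{\sqrt N}\ \text{ for all $x$},\qquad q_m(x)\ge\frac{c}{\sqrt N}\ \text{ for $|x|\le2\sqrt N$}.
\end{equation}
Consequently, for $i\notin F$ and every interval $I$ of length $|I|\ge\delta$,
\begin{equation}\label{eq:ball}
\bP(b_i\in I)\le\frac{C|I|}{\sqrt N},\qquad\text{and}\qquad \bP(b_i\in I)\ge\frac{c|I|}{\sqrt N}\ \text{ if } I\subseteq[-2\sqrt N,2\sqrt N].
\end{equation}
In case $(ii)$, the bounds \eqref{eq:ball} follow from Stirling's formula.

\begin{lem}\label{lem:count}
Suppose that Assumption~\ref{ass} holds. Let $\delta\le w\le\sqrt N$ and $A\in\{A_1,A_2\}$. With overwhelming probability,
\begin{equation}\label{eq:basic}
\max_{i,j}|g_{ij}|\le\lambda,\qquad \max_{i\notin F}|r_i|<\sqrt N,\qquad |B_+|\ge ck,
\end{equation}
and
\begin{equation}\label{eq:count}
|\{u\in A:0<\gamma_u\le w\}|\ge c\nu w,\qquad \sum_{u\in A}e^{-|\gamma_u|/w}\le C\nu w .
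\end{equation}
\end{lem}

\begin{proof}
Given $\sigma$, each $r_i$ is a sum of at most $3N/\lambda^4$ independent variables with law $\mu$. So the first two bounds in \eqref{eq:basic} follow from subgaussian tails. The third follows from Chernoff's bound, since the $b_v$, $v\in B$, are independent and satisfy \eqref{eq:ball}.

Now condition on $\sigma$ and on all couplings outside $A\times F$, and assume that $|r_u|<\sqrt N$ for all $u\in A$. By \eqref{eq:split}, the gains $(\gamma_u)_{u\in A}$ are conditionally independent. By \eqref{eq:ball}, the event $0<\gamma_u\le w$ has conditional probability at least $cw/\sqrt N$, and $e^{-|\gamma_u|/w}$ has conditional mean at most $Cw/\sqrt N$. Chernoff's bound gives \eqref{eq:count} outside an event of probability $2e^{-c\nu w}$, and $\nu w\ge\lambda^3$.
\end{proof}

For the rest of this section we are in case $(i)$, and $w,w'$ are as in Theorem~\ref{thm:small}.

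\begin{lem}\label{lem:char}
Let $X$ have a density bounded pointwise by $C_0q_1$. There is $c_0>0$, depending only on $C_0$ and $\mu$, such that $|\E e^{\mathrm{i}\xi X}|\le1-c_0$ for all $|\xi|\ge1$.
\end{lem}

\begin{proof}
Since $\E X^2\le C_0$, we have $|X|\le2\sqrt{C_0}$ with probability at least $3/4$. Uniformly in $\theta\in\bR$ and $|\xi|\ge1$, the set of $|x|\le2\sqrt{C_0}$ with $1-\cos(\xi x-\theta)\le t$ has Lebesgue measure $O(\sqrt t)$. For a small constant $t$, it therefore contains $X$ with probability at most $1/4$. Hence $\E\cos(\xi X-\theta)\le1-t/2$ for every $\theta$.
\end{proof}

Set $\Gamma(\xi):=|\widehat{q_1}(\xi)|^{|F|}$, the modulus of the characteristic function of $b_i$. Since $q_1$ is bounded, $\widehat{q_1}\in L^2$. Together with Lemma~\ref{lem:char}, this gives
\begin{equation}\label{eq:Gamma}
\int\Gamma\le C,\qquad\int_{|\xi|\ge1}\Gamma\le\eps_N .
\end{equation}

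Next we split the test function $a(x):=\sgn(x)\ind\{|x|\le w\}$ into low and high frequencies.

\begin{lem}\label{lem:freq}
We can write $a=a_0+a_1$, where $a_0$ and $a_1$ are odd and integrable, so that
\begin{equation}\label{eq:a0}
|a_0(x)|\le C(w/w')^2\,\ind\{|x|\le\lambda^2w'\}+\eps_N\qquad\text{for all } x,
\end{equation}
and
\begin{equation}\label{eq:a1}
\|a_1\|_\infty\le C,\qquad\|a_1\|_2^2\le2w,\qquad\|\widehat{a_1}\|_\infty\le2,\qquad\sup_{|\xi|\le1}|\widehat{a_1}(\xi)|\le\eps_N .
\end{equation}
\end{lem}

\begin{proof}
Let
\[
D(x):=\frac{\sin 2x}{\pi x}\,e^{-x^2/(2\lambda^2)},\qquad D_{w'}(x):=\frac1{w'}D\Bigl(\frac x{w'}\Bigr),\qquad a_0:=a*D_{w'}.
\]
Both $a_0$ and $a_1:=a-a_0$ are odd, because $D$ is even. We have $|D'(t)|\le Ce^{-t^2/(2\lambda^2)}$ and
\[
|a_0(x)|=\Bigl|\int_0^w\bigl(D_{w'}(x-y)-D_{w'}(x+y)\bigr)\,dy\Bigr|\le\Bigl(\frac w{w'}\Bigr)^2\sup_{|t-x/w'|\le1}|D'(t)|.
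\]
This proves \eqref{eq:a0} and the first bound in \eqref{eq:a1}.

If $Z$ is standard normal, then $\widehat D(\xi)=\bP(|\xi-Z/\lambda|\le2)$. Thus $0\le\widehat D\le1$, and $1-\widehat D(\xi)\le2e^{-\lambda^2/2}$ for $|\xi|\le1$. The remaining bounds follow from the formula $\widehat{a_1}(\xi)=\widehat a(\xi)(1-\widehat D(w'\xi))$, Plancherel's theorem, and $w\le w'\le1$.
\end{proof}

Define
\[
S(\sigma):=\sum_{u\in A_1}a_1(\gamma_u(\sigma)).
\]

\begin{lem}\label{lem:S}
With overwhelming probability, $|S(\sigma)|\le\lambda\sqrt{\nu w}$.
\end{lem}

\begin{proof}
Condition on $\sigma$ and on all couplings outside $A_1\times F$. The summands are then independent and bounded by $C$. By Parseval's identity, \eqref{eq:Gamma} and \eqref{eq:a1}, each has mean of absolute value at most $\int|\widehat{a_1}|\Gamma\le\eps_N$. By \eqref{eq:llt}, each has variance at most $C\|a_1\|_2^2/\sqrt N$, so the variance of $S$ is at most $C\nu w$. Since $\sqrt{\nu w}\ge\lambda$, Bernstein's inequality completes the proof.
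\end{proof}

\subsection{Averaging along a random walk}
Given the couplings, define a Markov chain with $\sigma(0)=\sigma$ as follows. At each step, choose $v\in A_2$ uniformly and flip it if and only if $|\gamma_v|\le w'$. A flip of $v$ preserves $|\gamma_v|$, so the transition matrix is symmetric. The chain is therefore reversible, and $(g,\sigma(t))$ has law $\bP_p$ for every $t$. Put
\[
T:=\lceil\lambda^2\sqrt N/w'\rceil\le N,
\]
and let $\sigma'$ and $\sigma''$ be the states at time $T$ of two runs that are independent given $(g,\sigma)$.

\begin{lem}\label{lem:sep}
With overwhelming probability, $\sigma'$ and $\sigma''$ differ in at least $c\lambda^2$ coordinates.
\end{lem}

\begin{proof}
By reversibility, $(\sigma',\sigma'')$ has the same law as $(\sigma(0),\sigma(2T))$. Stop the chain if the number of $v\in A_2$ with $|\gamma_v|\le w'$ leaves $[c\nu w',C\nu w']$. By Lemma~\ref{lem:count} and stationarity, this happens by time $2T$ with probability at most $\eps_N$.

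Until the chain is stopped, each step is a flip with conditional probability between $cw'/\sqrt N$ and $Cw'/\sqrt N$. Comparison with binomial variables shows that, with overwhelming probability, the number of flips lies in $[c_1\lambda^2,C_1\lambda^2]$ for suitable constants $c_1,C_1$.

Call a flip a \emph{repeat} if its spin has been flipped before. Until the chain is stopped, each of the first $C_1\lambda^2$ flips is a repeat with conditional probability at most $C_1\lambda^2/(c\nu w')\le C/\lambda$. The probability that more than $c_1\lambda^2/4$ of them are repeats is thus at most
\[
2^{C_1\lambda^2}(C/\lambda)^{c_1\lambda^2/4}\le\eps_N .
\]
Outside these exceptional events, at least $c_1\lambda^2/2$ spins are flipped exactly once.
\end{proof}

The next lemma is the key step. The walk depends on the block $A_1\times A_2$, but it reveals very little about any one entry of this block.

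\begin{lem}\label{lem:decor}
We have $\E\bigl|\E[S(\sigma')\mid g,\sigma]\bigr|\le\eps_N$.
\end{lem}

\begin{proof}
Fix $u\in A_1$, and write $Y'=\gamma_u(\sigma')$ and $Y''=\gamma_u(\sigma'')$. Since
\[
\E\bigl(\E[a_1(Y')\mid g,\sigma]\bigr)^2=\E[a_1(Y')a_1(Y'')],
\]
it suffices to bound the right side by $\eps_N$.

For $v\in A_2$, set $d_v:=b_v+g_{uv}\sigma_u$. Let $\mathcal G$ be generated by $\sigma$, the vertices chosen in the two runs, the variables $(d_v)_{v\in A_2}$, and all couplings outside $(\{u\}\cup A_2)\times F$ and $\{u\}\times A_2$. At any state $\tau$ of either run,
\[
\gamma_v(\tau)=\tau_v\Bigl(d_v+\sum_{j\notin F\cup\{u\}}g_{vj}\tau_j\Bigr)\qquad\text{for } v\in A_2.
\]
Hence both runs are $\mathcal G$-measurable. Given $\mathcal G$, the variables $b_u$ and $(g_{uv})_{v\in A_2}$ are independent, $b_u$ has its original law, and $g_{uv}$ has density
\begin{equation}\label{eq:post}
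x\longmapsto q_1(x)\,\frac{q_{|F|}(d_v-\sigma_ux)}{q_{|F|+1}(d_v)}.
\end{equation}

By stationarity, \eqref{eq:basic} holds at all states of both runs with overwhelming probability. In that case every flipped spin $v$ satisfies $|d_v|\le w'+\sqrt N+\lambda\le2\sqrt N$. By Lemma~\ref{lem:sep}, the event
\[
\mathcal E:=\bigl\{\text{at least $c\lambda^2$ indices $v\in A_2$ satisfy $\sigma'_v\ne\sigma''_v$ and $|d_v|\le2\sqrt N$}\bigr\}\in\mathcal G
\]
is therefore overwhelming. For these indices, \eqref{eq:llt} shows that the density \eqref{eq:post} is at most $Cq_1$, so Lemma~\ref{lem:char} applies to it.

Up to $\mathcal G$-measurable shifts, $Y'$ and $Y''$ are equal to
\[
\sigma_u\Bigl(b_u+\sum_{v\in A_2}g_{uv}\sigma'_v\Bigr)\qquad\text{and}\qquad\sigma_u\Bigl(b_u+\sum_{v\in A_2}g_{uv}\sigma''_v\Bigr).
\]
On $\mathcal E$, choose one of the indices $v$ above. The pair $(Y',Y'')$ is an invertible linear image of $(b_u,g_{uv})$ plus a conditionally independent vector. Its conditional density is thus bounded, and so lies in $L^2$. Its conditional characteristic function $\Psi$ satisfies
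\[
|\Psi(\xi,\eta)|\le\Gamma(\xi+\eta)\ \text{ for all $\xi,\eta$},\qquad|\Psi(\xi,\eta)|\le\eps_N\Gamma(\xi+\eta)\ \text{ if $|\xi-\eta|\ge1$}.
\]
The second bound holds because each of the $c\lambda^2$ indices contributes a factor at most $1-c_0$. By Parseval's identity, on $\mathcal E$,
\[
\bigl|\E[a_1(Y')a_1(Y'')\mid\mathcal G]\bigr|\le\iint|\widehat{a_1}(\xi)|\,|\widehat{a_1}(\eta)|\,|\Psi(\xi,\eta)|\,d\xi\,d\eta .
\]
The plane is covered by the three regions $\{|\xi|\le1\}$, $\{|\xi+\eta|\ge1\}$ and $\{|\xi-\eta|\ge1\}$. On each of them we apply the inequality
\[
\iint|f_1(\xi)f_2(\eta)f_3(\xi+\eta)|\,d\xi\,d\eta\le\|f_1\|_2\|f_2\|_2\|f_3\|_1,
\]
recalling that $\|\widehat{a_1}\|_2$ and $\|\Gamma\|_1$ are at most $C$. The first region contributes $\eps_N$ by \eqref{eq:a1}, the second by \eqref{eq:Gamma}, and the third by the second bound on $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
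Since $a_1$ is odd and the flip of $u\in A_1$ preserves $\bP_p$, we have $\E[a_1(\gamma_u)\nabla_u\psi]=-2\E[a_1(\gamma_u)\psi]$. Together with \eqref{eq:mono}, this gives
\[
Q(w)=\sum_{u\in A_1}\E[a(\gamma_u)\nabla_u\psi]=\sum_{u\in A_1}\E[a_0(\gamma_u)\nabla_u\psi]-2\E[\psi S].
\]
By \eqref{eq:a0}, the last sum is at most $C(w/w')^2Q(\lambda^2w')+\eps_N$. For the other term, stationarity gives
\[
\E[\psi S]=\E\bigl[(\psi(\sigma')-\psi(\sigma))S(\sigma')\bigr]+\E\bigl[\psi(\sigma)S(\sigma')\bigr].
\]
The second expectation on the right has absolute value at most $\eps_N$, by Lemma~\ref{lem:decor}. The expected absolute change of $\psi$ in one step of the walk is $Q(w')/k$, so
\[
\E|\psi(\sigma')-\psi(\sigma)|\le\frac{TQ(w')}{k}\le\frac{2\lambda^2Q(w')}{\nu w'}.
\]
Applying Lemma~\ref{lem:S} to $\sigma'$, we obtain
\[
|\E[\psi S]|\le2\lambda^3\frac{\sqrt{\nu w}}{\nu w'}\,Q(w')+\eps_N\le2\lambda^3\Bigl(\frac w{w'}\Bigr)^2Q(w')+\eps_N,
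\]
where the last step uses $w'\le w\sqrt{\nu w}$. Since $Q$ is nondecreasing, \eqref{eq:compare} follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

\subsection{A concentration lemma}
Let $z$ have law $\mu$. For $1\le t\le\infty$, define
\[
\rho_t(x):=e^{-|x|/t},\qquad\zeta(x):=x\,\ind\{|x|\le1\},\qquad\kappa_t(x):=\E[\zeta(z)\rho_t(x-z)].
\]
In particular, $\rho_\infty\equiv1$ and $\kappa_\infty\equiv0$.

\begin{lem}\label{lem:cavity}
For all $1\le t\le\infty$ and $x\in\bR$,
\begin{equation}\label{eq:kappa}
\frac ct\min\{|x|,1\}\,\rho_t(x)\le\sgn(x)\,\kappa_t(x)\le\frac Ct\,\rho_t(x).
\end{equation}
Moreover, let $z_1,\dots,z_k$ be i.i.d.\ with law $\mu$, let $\theta_1,\dots,\theta_k\in[0,2]$ be deterministic, and put $\Theta=\sum_j\theta_j$. With overwhelming probability, simultaneously for all $x\in\bR$,
\begin{equation}\label{eq:hoeff}
\Bigl|\sum_{j=1}^k\theta_j\zeta(z_j)\rho_t(x-z_j)-\Theta\,\kappa_t(x)\Bigr|\le C\lambda\sqrt{\Theta+1}\;\rho_t(x).
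\end{equation}
\end{lem}

\begin{proof}
The function $\kappa_t$ is odd because $\mu$ is symmetric. For $x\ge0$,
\begin{align*}
\kappa_t(x)&=\E\bigl[z\,\ind\{0<z\le1\}\bigl(\rho_t(x-z)-\rho_t(x+z)\bigr)\bigr]\\
&=\rho_t(x)\,\E\bigl[z\,\ind\{0<z\le1\}\,e^{-z/t}\bigl(e^{2\min\{x,z\}/t}-1\bigr)\bigr].
\end{align*}
We have $\bP(0<z\le1)>0$, since $\mu$ is symmetric, has variance one, and has no atom at zero. Also $z\min\{x,1\}\le\min\{x,z\}\le1$ for $0<z\le1$. This proves \eqref{eq:kappa}.

Divide \eqref{eq:hoeff} by $\rho_t(x)$. For fixed $x$, the $j$-th summand is then bounded by $e\theta_j$, and $\sum_j\theta_j^2\le2\Theta$. So Hoeffding's inequality gives the bound at $x$ with overwhelming probability. For $|z|\le1$, the ratio $\rho_t(x-z)/\rho_t(x)$ is a $C$-Lipschitz function of $x$ that is constant on $[1,\infty)$ and on $(-\infty,-1]$. A union bound over a $(1/N)$-net of $[-1,1]$ therefore gives the bound for all $x$.
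\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}
Recall that $\lambda^2\le w\le\nu/\lambda^6$ and $w'=\sqrt{\nu w}$, so that $w\le w'\le\sqrt N$. We prove both assertions by one computation. It involves a block $V$, a scale $t$, weights $(\pi_v)_{v\in V}$ and a number $n$, chosen in one of two ways.
\begin{enumerate}
\item[(a)] $V=A_2$, $t=w'$, $\pi_v=1$, and $n=\nu w'$.
\item[(b)] $V=B$, $t=\infty$, $n=k$, and
\[
\pi_v=\ind\{v\in B_+\}\Bigl(\frac{\ind\{\sigma_v=-1\}}{2p}+\frac{\ind\{\sigma_v=1\}}{2(1-p)}\Bigr).
\]
\end{enumerate}
In (b), we have $\pi_v\in[2/3,2]$ for $v\in B_+$, and weighting by $\pi_v$ makes the spin $\sigma_v$ uniform. For both choices,
\begin{equation}\label{eq:n}
n\ge\nu w'=w^2(\nu/w)^{3/2}\ge\lambda^8w^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: an identity.}
For $u\in A_1$ and $v\in V$, set
\[
z_{uv}:=g_{uv}\sigma_u\sigma_v,\qquad x_{uv}:=\gamma_u-z_{uv},\qquad y_{uv}:=\gamma_v-z_{uv}.
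\]
Thus $x_{uv}$ and $y_{uv}$ are the gains of $u$ and $v$ when the coupling $g_{uv}$ is deleted. Flipping $u$ changes the signs of $x_{uv}$ and $z_{uv}$ and fixes $y_{uv}$. Flipping $v$ changes the signs of $y_{uv}$ and $z_{uv}$ and fixes $x_{uv}$. Therefore
\[
W_{uv}:=\rho_w(x_{uv})\,\rho_t(y_{uv})\,\zeta(z_{uv})
\]
changes sign under either flip. Averaging first over $(\sigma_u,\sigma_v)$, we get
\[
\E[\pi_vW_{uv}\nabla_u\psi]=-2\,\E[\pi_vW_{uv}\psi]=\E[\pi_vW_{uv}\nabla_v\psi].
\]
Summing over $u$ and $v$ yields
\begin{equation}\label{eq:square}
I:=\sum_{u\in A_1}\E\Bigl[\nabla_u\psi\sum_{v\in V}\pi_vW_{uv}\Bigr]=\sum_{v\in V}\E\Bigl[\pi_v\nabla_v\psi\sum_{u\in A_1}W_{uv}\Bigr].
\end{equation}

\medskip\noindent\textbf{Step 2: a lower bound on $I$.}
Fix $u\in A_1$, and condition on $\sigma$ and on all couplings outside $\{u\}\times V$. Then $(z_{uv})_{v\in V}$ are i.i.d.\ with law $\mu$, while the numbers $\theta_v:=\pi_v\rho_t(y_{uv})$ are fixed. We have
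\[
\sum_{v\in V}\pi_vW_{uv}=\sum_{v\in V}\theta_v\,\zeta(z_{uv})\,\rho_w(\gamma_u-z_{uv}).
\]
On the event \eqref{eq:basic}, $|y_{uv}-\gamma_v|\le\lambda\le t$. So Lemma~\ref{lem:count} gives $cn\le\sum_v\theta_v\le Cn$ with overwhelming probability. Since \eqref{eq:hoeff} holds for all $x$ at once, we may use it at $x=\gamma_u$. Combining it with \eqref{eq:kappa} and \eqref{eq:mono} gives
\begin{equation}\label{eq:lower1}
I\ge\sum_{u\in A_1}\E\Bigl[|\nabla_u\psi|\,\rho_w(\gamma_u)\Bigl(\frac{cn}{w}\min\{|\gamma_u|,1\}-C\lambda\sqrt n\Bigr)\Bigr]-\eps_N .
\end{equation}

Let $R:=\sum_{u\in A_1}\E[|\nabla_u\psi|\rho_w(\gamma_u)]$, so that $Q(\lambda^2)\le Q(w)\le eR$. We claim that
\begin{equation}\label{eq:center}
Q(\lambda^{-2})\le R/2+\eps_N .
\end{equation}
In case $(ii)$, the left side is zero. In case $(i)$, Theorem~\ref{thm:small} with the scales $\lambda^{-2}$ and $1$ gives $Q(\lambda^{-2})\le C\lambda^{-1}Q(\lambda^2)+\eps_N$, which proves the claim. By \eqref{eq:center},
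\[
\sum_{u\in A_1}\E\bigl[|\nabla_u\psi|\,\rho_w(\gamma_u)\min\{|\gamma_u|,1\}\bigr]\ge\lambda^{-2}\bigl(R-Q(\lambda^{-2})\bigr)\ge\frac{R}{2\lambda^2}-\eps_N .
\]
By \eqref{eq:n}, $\lambda\sqrt n\le n/(\lambda^3w)$. The negative term in \eqref{eq:lower1} is therefore absorbed for large $N$, and
\begin{equation}\label{eq:lower}
I\ge\frac{cn}{\lambda^2w}\,Q(w)-\eps_N .
\end{equation}

\medskip\noindent\textbf{Step 3: an upper bound on $I$.}
Fix $v\in V$, and condition on $\sigma$ and on all couplings outside $A_1\times\{v\}$. Now $(z_{uv})_{u\in A_1}$ are i.i.d.\ with law $\mu$, the numbers $\theta_u:=\rho_w(x_{uv})$ are fixed, and
\[
\sum_{u\in A_1}W_{uv}=\sum_{u\in A_1}\theta_u\,\zeta(z_{uv})\,\rho_t(\gamma_v-z_{uv}).
\]
As in Step 2, $\sum_u\theta_u\le C\nu w$ with overwhelming probability. Since $t\ge w'=\sqrt{\nu w}$, Lemma~\ref{lem:cavity} shows that with overwhelming probability,
\[
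\Bigl|\sum_{u\in A_1}W_{uv}\Bigr|\le C\Bigl(\frac{\nu w}{t}+\lambda\sqrt{\nu w}\Bigr)\rho_t(\gamma_v)\le C\lambda w'\rho_t(\gamma_v).
\]
We insert this into the right side of \eqref{eq:square} and compare with \eqref{eq:lower}. The result is
\begin{equation}\label{eq:both}
\sum_{v\in V}\E\bigl[\pi_v|\nabla_v\psi|\,\rho_t(\gamma_v)\bigr]\ge\frac{cn}{\lambda^3ww'}\,Q(w)-\eps_N .
\end{equation}

\medskip\noindent\textbf{Step 4: conclusion.}
For choice (a), the left side of \eqref{eq:both} is at most $Q(\lambda^2w')+\eps_N$, and $n/(ww')=\nu/w=(w'/w)^2$. This proves \eqref{eq:compare}.

For choice (b), we differentiate the product measure in $p$, as in Russo's formula \cite{Rus81}:
\[
\Phi'(p)=\sum_{v\in B}\E\bigl[\ind\{v\in B_+\}\,\sigma_v\nabla_v\psi\bigr].
\]
On the event \eqref{eq:basic}, every $v\in B_+$ has $\sigma_v\gamma_v=b_v+r_v>0$, and so $\sigma_v\nabla_v\psi=|\nabla_v\psi|$ by \eqref{eq:mono}. Since $\pi_v\le2\cdot\ind\{v\in B_+\}$, the left side of \eqref{eq:both} is at most $2\Phi'(p)+\eps_N$. Finally, $Q(w)/(ww')=\sqrt{\nu w}\,s(w)$. This proves \eqref{eq:deriv}. \qed

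\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first combine the two comparison theorems into a differential inequality.

\begin{lem}\label{lem:ode}
There is a constant $K_0>0$, depending only on $\mu$, such that for all integers $1\le h\le N^2$ and all $p\in[1/2,3/4]$,
\[
\Phi'(p)\ge M\,\bP_p(\psi>0)-\eps_N,\qquad\text{where}\quad M:=\frac{N^{3/2}}{\delta}\,e^{-K_0(\log\lambda)^2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:mono} and Lemma~\ref{lem:count},
\[
Q(\delta)\ge\E_p\bigl[\ind\{\psi>0\}\,|\{u\in A_1:0<\gamma_u\le\delta\}|\bigr]\ge c\nu\delta\,\bP_p(\psi>0)-\eps_N .
\]
Hence
\begin{equation}\label{eq:start}
s(\delta)\ge c\,\delta^{-1}\,\bP_p(\psi>0)-\eps_N .
\end{equation}
In terms of slopes, \eqref{eq:compare} reads
\begin{equation}\label{eq:step}
s(w)\le C\lambda^7s(\lambda^2w')+\eps_N .
\end{equation}

We first pass from the scale $\delta$ to the scale $\lambda^2$. In case $(ii)$, these are equal. In case $(i)$, start from $w=\delta$ and, as long as $w<1$, replace $w$ by $\lambda^2\min\{1,w\sqrt{\nu w}\}$. Theorem~\ref{thm:small} gives \eqref{eq:step} for each replacement. The number $\nu w$ starts at $\lambda^3$, and each replacement except possibly the last raises it at least to the power $3/2$. After $O(\log\lambda)$ replacements we therefore reach some $w\in[1,\lambda^2]$. For this $w$, we have $s(w)\le\lambda^4s(\lambda^2)$ because $Q$ is nondecreasing.

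Next, start from $w=\lambda^2$ and, as long as $\nu/w\ge\lambda^{16}$, replace $w$ by $\lambda^2\sqrt{\nu w}$. Theorem~\ref{thm:large} gives \eqref{eq:step} for each replacement, and $\nu/w$ becomes $\lambda^{-2}(\nu/w)^{1/2}\ge\lambda^6$. After $O(\log\lambda)$ replacements we reach a scale $w_*\ge\lambda^2$ with $\lambda^6\le\nu/w_*<\lambda^{16}$.

The constants in \eqref{eq:step} are the same for all replacements, and $(C\lambda^7)^{O(\log\lambda)}\le e^{C(\log\lambda)^2}\le N$. So the accumulated error is still of the form $\eps_N$, and
\[
s(\delta)\le e^{C(\log\lambda)^2}s(w_*)+\eps_N .
\]
Now apply \eqref{eq:deriv} at $w_*$. Since $k\sqrt{\nu w_*}\ge k\nu\lambda^{-8}\ge cN^{3/2}\lambda^{-16}$, the lemma follows from \eqref{eq:start}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h:=\lfloor M/\lambda^2\rfloor$, which lies in $[1,N^2]$ for large $N$. Since $\Phi(p)\le h\,\bP_p(\psi>0)$, Lemma~\ref{lem:ode} gives
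\[
\Phi'(p)\ge\lambda^2\Phi(p)-\eps_N\qquad\text{for all } p\in[1/2,3/4].
\]
Multiplying by $e^{-\lambda^2(p-1/2)}$ and integrating, we find
\[
\Phi(1/2)\le e^{-\lambda^2/4}\Phi(3/4)+\eps_N\le N^2e^{-\lambda^2/4}+\eps_N .
\]
As $\psi\ge1$ whenever $\ell<h$, it follows that $\bP_{1/2}(\ell(\sigma)<h)\le\eps_N$.

Under $\bP_{1/2}$, the configuration is independent of the couplings. Moreover, for deterministic $\sigma$, the law of $\ell(\sigma)$ does not depend on $\sigma$. Indeed, for any $\tau\in\{-1,+1\}^N$, the substitution $g_{ij}\mapsto g_{ij}\tau_i\tau_j$, $\sigma_i\mapsto\sigma_i\tau_i$ preserves all gains and the law of the couplings. Hence $\bP(\ell(\sigma)<h)\le\eps_N$ for every fixed $\sigma$. We have $\delta\le2\lambda^7/\sqrt N$ in case $(i)$ and $\delta=\lambda^2$ in case $(ii)$. This gives both lower bounds, with any constant $K>K_0$.

It remains to prove the upper bound in case $(ii)$. By Hoeffding's inequality and a union bound,
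\[
\bP\Bigl(\max_\tau|H(\tau)|\ge N^{3/2}\Bigr)\le2^{N+1}e^{-4N}.
\]
Every improving flip raises $H$ by at least one. Outside this event, no improving path has more than $2N^{3/2}$ steps.
\end{proof}

\end{document}
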